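\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oi}{\Omega^{\circ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{open}[thm]{Open Problem}

\begin{document}

\title{Brake orbits without self-intersections in two-dimensional potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact regular potential well of a mechanical system with two degrees of freedom contains two brake orbits whose traces are embedded arcs. This is the counterpart for brake orbits of the theorem of the three simple closed geodesics, and it strengthens the two-dimensional case of Seifert's conjecture. The number two is optimal. A well with first $\Z_2$-Betti number $b$ contains at least $b+1$ such orbits. No convexity, symmetry or non-degeneracy is assumed.
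\end{abstract}

\maketitle

\section{Introduction}

A particle that moves on a Riemannian manifold $(M,g)$ under a smooth potential $V$ with total energy zero satisfies
\begin{equation}\label{e:newton}
\nabla_t\dot\gamma=-\nabla V(\gamma),\qquad \tfrac12|\dot\gamma|^2+V(\gamma)=0 .
\end{equation}
A \emph{potential well} is a compact connected domain $\Omega\subset M$ with non-empty smooth boundary such that $V<0$ in the interior $\Oi$, while $V=0$ and $dV\ne0$ on $\partial\Omega$. A solution that reaches $\partial\Omega$ stops there for an instant and then retraces its path. A \emph{brake orbit} is a solution that does so twice. It oscillates along a path with both ends on $\partial\Omega$, and we identify it with this path. We call it \emph{simple} if the path is injective.

Seifert~\cite{Se48} proved in 1948 that a real analytic well homeomorphic to an $n$-ball contains a brake orbit, and he conjectured that there are always $n$ of them. Existence in arbitrary wells is due to Bolotin~\cite{Bo78}, see also Gluck and Ziller~\cite{GZ83}. Giamb\`o, Giannoni and Piccione obtained two brake orbits in a disc in~\cite{GGP15}, and their preprint~\cite{GGP20} presents a proof of the conjecture in all dimensions. For the even convex case see~\cite{LZ}. These are statements about the number of orbits, and the orbits are allowed to intersect themselves. For closed geodesics on the two-sphere much more is known: by the theorem of Lusternik and Schnirelmann, for which we refer to~\cite{Gr89}, there are three without self-intersections. It is therefore natural to ask whether Seifert's bound holds on surfaces for \emph{simple} brake orbits. We show that it does, whatever the topology of the well.

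\begin{thm}\label{t:main}
Let $\Omega$ be a two-dimensional potential well, orientable or not, and let $b=\dim H_1(\Omega;\Z_2)$. Then $\Omega$ contains at least $\max\{2,b+1\}$ simple brake orbits.
\end{thm}

For the disc the bound is optimal. Indeed, the well of the potential
\begin{equation}\label{e:osc}
V(u,v)=\tfrac12(\omega^2u^2+v^2-1)
\end{equation}
on the Euclidean plane contains exactly two brake orbits if $\omega$ is irrational.

The case of the disc is the main one. In a well with several boundary components, shortest connections between the components give simple brake orbits, as was observed by Kozlov, see~\cite{Ko85}. In a disc there is nothing of this kind to minimize. The nearest results on embedded curves concern non-degenerate metrics: Ko~\cite{Ko23} found two embedded orthogonal geodesic chords in Riemannian discs with strictly convex boundary, and Beach~\cite{Be24} found two short simple geodesic loops at a given point of a two-sphere. We are not aware of an earlier result that gives two simple brake orbits in an arbitrary disc-shaped well. Our proof does not use~\cite{GGP15,GGP20}. It is confined to dimension two.

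Section~\ref{s:not} collects the facts we need. In Section~\ref{s:two} we give two ways of producing simple brake orbits, and in Section~\ref{s:sides} we study the flow near such an orbit. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and Section~\ref{s:open} lists some open problems.

\medskip\noindent
{\bf Idea of the proof.}
In $\Oi$, solutions of~\eqref{e:newton} are geodesics of the Jacobi metric $-2Vg$. This metric vanishes on $\partial\Omega$, so a curve can travel along the boundary at no cost. A minimax sequence of arcs may therefore converge to a chain of brake orbits, and different minimax values may all come from copies of a single orbit. In the example~\eqref{e:osc} with $\omega$ large, the whole well is within distance $O(1/\omega)$ of its boundary, while the length of the second brake orbit does not depend on~$\omega$. We therefore do not try to distinguish orbits by their minimax values.

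We first show that a compact set which the curve shortening flow cannot enter, and which lies in a disc, must meet a simple brake orbit. This yields a first orbit $x$. Suppose that $\Omega$ is a disc and that there is no other. Each of the two sides of $x$ turns out to be either stable or unstable, even if $x$ is degenerate. Behind a stable side we construct a compact set as above that misses $x$, which is impossible. Behind an unstable side, a trajectory that never reaches $x$, or one that starts on $\partial\Omega$ and crosses itself before reaching $x$, would hold up a simple brake orbit shorter than~$x$. Hence all trajectories keep crossing $x$. The trajectories that start on $\partial\Omega$ on the two sides of $x$ then trace two curves in the disc of velocity vectors along~$x$. Each curve divides this disc into halves of equal area. The curves therefore meet, and a common point gives the second simple brake orbit.

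Several ingredients are borrowed from the theory of closed geodesics. The disc of velocity vectors is the analogue of Birkhoff's annulus~\cite{Bi17}, and the alternative between a return map and a geodesic that is stable on one side is modelled on Bangert's work~\cite{Ba93}. The straightening of curves in convex discs comes from Hass and Scott~\cite{HS94}. The area argument is a standard way to find symmetric fixed points of reversible maps, see~\cite{FK16,Ka18}.

\section{Notations, conventions and known results}\label{s:not}

From now on $\dim M=2$. A \emph{trajectory} is a solution of~\eqref{e:newton} in $\Omega$. Trajectories are the projections of the orbits of a smooth flow on the closed three-manifold
\[
\Sigma=\{(q,v)\in TM\mid q\in\Omega,\ \tfrac12|v|^2+V(q)=0\}.
\]
We identify $TM$ with $T^*M$ by means of $g$. Poincar\'e maps of the flow then preserve the restriction of the canonical symplectic form. For $q\in\partial\Omega$ we denote by $\gamma_q$ the trajectory with $\gamma_q(0)=q$. It is an even function of time.

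We call $h=-V$ the \emph{depth} and set $\Omega_\rho=\{q\in\Omega\mid h(q)\ge\rho\}$. Unless stated otherwise, lengths, geodesics and convexity refer to the Jacobi metric $2hg$ on $\Oi$. Its geodesics are the reparametrized segments of trajectories. The length of a path $c$ is denoted by $|c|$, so that $|\gamma|=\int 2h(\gamma)\,dt$ for a segment $\gamma$ of a trajectory. A \emph{small disc} is a closed metric disc in $\Oi$ whose radius is less than the convexity radius at its center, and a \emph{chord} of it is a geodesic segment in the disc with both ends on the boundary circle. An \emph{arc} is an injective piecewise smooth path whose ends lie on $\partial\Omega$ and whose other points lie in~$\Oi$. Homology and intersection numbers are taken modulo~$2$.

\begin{lem}\label{l:basic}
\begin{enumerate}[\rm (i)]
\item Two trajectories that pass through the same point either cross there transversely, or coincide up to a translation or reflection of time.
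\item A brake orbit without transverse self-intersections is simple.
\item Segments of trajectories of bounded length have bounded duration.
\item If $\rho>0$ is small, then a geodesic tangent to $\partial\Omega_\rho$ lies in $\Omega_\rho$ near the point of tangency.
\end{enumerate}
\end{lem}

\begin{proof}
The speed is determined by the position, so linearly dependent velocities at a point are equal or opposite. This gives~(i).

For (ii), let $\gamma$ meet $\partial\Omega$ at the consecutive times $0$ and $\tau$, and let $\gamma(t)=\gamma(t')$ with $0\le t<t'\le\tau$. If $\dot\gamma(t')=-\dot\gamma(t)$, then $\dot\gamma$ vanishes at $(t+t')/2$. If $\dot\gamma(t')=\dot\gamma(t)\neq0$, then $t'-t$ is a period, so $\dot\gamma$ vanishes at $t'-t$. Both times lie in $(0,\tau)$, which is impossible.

Assertion (iii) holds because $\int_0^1h(\gamma)\,dt$ is a positive continuous function of the initial condition in $\Sigma$. Finally,
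\[
\tfrac{d^2}{dt^2}h(\gamma)=|\nabla V|^2-\nabla^2V(\dot\gamma,\dot\gamma)
\]
is positive where $h$ is small, because $|\dot\gamma|^2=2h$. This gives~(iv).
\end{proof}

We use the following theorem on the curve shortening flow.

\begin{thm}[Grayson~\cite{Gr89}]\label{t:grayson}
Under the curve shortening flow, a smooth embedded closed curve in a closed Riemannian surface stays embedded. It either converges to a point in finite time, or it exists for all positive times and its curvature tends to zero uniformly.
\end{thm}

We only apply it to curves that bound a disc, so on a non-orientable surface one may pass to the orientation cover. Recall also that the flow does not increase length, commutes with isometries, and depends continuously on the initial curve.

\begin{lem}\label{l:inv}
Let $\mathcal B$ be an open disc with an area form of finite total area. Two smooth involutions of $\mathcal B$ that change the sign of this form have a common fixed point.
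\end{lem}

\begin{proof}
Each involution extends to an orientation reversing involution of the one-point compactification $S^2$ that has a fixed point. Every periodic homeomorphism of $S^2$ is conjugate to an orthogonal map, see~\cite{CK94}, and here this map must be a reflection. Hence the fixed set in $\mathcal B$ is a properly embedded line, and the two components of its complement are interchanged. They therefore have equal areas. If the two lines were disjoint, they would cut $\mathcal B$ into three regions of positive area, two of which have half of the total area.
\end{proof}

\section{Two constructions of simple brake orbits}\label{s:two}

\subsection{Minimization}

A compact set $K\subset\Omega$ is a \emph{fence} if, for every small disc $B$, the components of $B\setminus K$ are convex. The empty set is a fence. We shall use two further examples.
\begin{enumerate}[(F1)]
\item A compact union of complete trajectories is a fence, since it meets each small disc in a union of chords.
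\item Suppose that $\gamma_q$ stays in $\Oi$ on $(0,t_2]$ and that $\gamma_q(t_2)=\gamma_q(t_1)$ for some $t_1\in(0,t_2)$. Then $\gamma_q([0,t_2])$ is a fence, and so is its union with a brake orbit. Indeed, this set meets a small disc in finitely many chords and at most one further geodesic segment, which runs from the boundary circle to one of these chords. The chords cut the disc into convex cells, and the further segment cuts each cell that it enters into two convex parts.
\end{enumerate}

\begin{prop}\label{p:min}
Let $K$ be a fence, and let $\sigma$ be a path in $\Oi$ which is closed or has both ends in $K$. Suppose that $a$ is an arc disjoint from $K$ whose intersection number with $\sigma$ is odd. Then there is a simple brake orbit $x$ with $|x|\le|a|$. If $\sigma$ is closed, then $x$ can be chosen to have odd intersection number with $\sigma$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of arcs that miss $K$ and have odd intersection number with $\sigma$. Choose $c_n\in\mathcal A$ whose lengths tend to $L=\inf_{c\in\mathcal A}|c|$. Let $\widehat\Omega$ be obtained from $\Omega$ by collapsing each boundary circle to a point. The Jacobi distance makes $\widehat\Omega$ a compact metric space. We parametrize $c_n$ proportionally to arc length on $[0,L]$. After passing to a subsequence, $c_n$ converges uniformly to a path $c\colon[0,L]\to\widehat\Omega$ that meets $\sigma$ and whose ends are collapsed points.

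We claim that $c$ is a geodesic of unit speed near every $t$ with $c(t)\in\Oi$. Take a small disc $B$ centered at $c(t)$ whose boundary is transverse to all $c_n$. Let $c_n'$ be obtained from $c_n$ by replacing each component of $c_n\cap B$ by the chord with the same ends. The components are disjoint, so their pairs of ends do not separate each other on $\partial B$, and the chords are disjoint as well. Thus $c_n'$ is an arc. Each component lies in a convex component of $B\setminus K$, within which it is homotopic to its chord. Hence $c_n'\in\mathcal A$, and $|c_n|-|c_n'|\to0$. The length of the component through $c_n(t)$ therefore exceeds the distance between its ends by $o(1)$, and the same is true of its subpaths. For small $\varepsilon>0$ we conclude that $c(t-\varepsilon)$ and $c(t+\varepsilon)$ have distance $2\varepsilon$. Since $c$ is $1$-Lipschitz, the claim follows.

On each component of $c^{-1}(\Oi)$, the path $c$ is thus a geodesic of finite length that tends to $\partial\Omega$ at both ends. By Lemma~\ref{l:basic}\,(iii) it is a brake orbit. A transverse self-intersection would persist for $c_n$ with $n$ large, so this orbit is simple by Lemma~\ref{l:basic}\,(ii). Its length is at most $L\le|a|$. At least one of these orbits meets $\sigma$, and only finitely many do. If $\sigma$ is closed, the sum of their intersection numbers with $\sigma$ equals that of $c_n$ for large $n$. So one of them is odd.
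\end{proof}

\subsection{Sweeping across a barrier}

A non-empty compact set $K\subset\Oi$ is a \emph{barrier} if each of its points is an interior point of a geodesic segment contained in $K$. By Lemma~\ref{l:basic}\,(iv), $\Omega_\rho$ is a barrier for small $\rho$. A \emph{half-disc} is a closed disc in $\Omega$ bounded by an arc and an interval of $\partial\Omega$.

\begin{prop}\label{p:sweep}
Every barrier $K$ that lies in the interior of a half-disc meets a simple brake orbit.
\end{prop}

\begin{proof}
Let $N$ be the double of $\Omega$ and $r$ its reflection. Fix a smooth $r$-invariant metric $g_0$ on~$N$. Given $\delta>0$ with $h>\delta$ on $K$, a cut-off function yields a smooth $r$-invariant metric $g_\delta$ on $N$ that agrees with the Jacobi metric on $\Omega_\delta$ and satisfies $g_\delta\le Cg_0$, where $C$ does not depend on~$\delta$. Set $\widetilde K=K\cup r(K)$.

By shrinking the given half-disc and doubling, we find a smooth family of $r$-invariant embedded discs $\Delta_s\subset N$, $s\in[0,1]$, such that $\Delta_0$ misses $\widetilde K$ and $\Delta_1$ contains $\widetilde K$ in its interior. The family does not depend on $\delta$, so the $g_\delta$-lengths of the curves $\partial\Delta_s$ are at most some constant $L$ independent of $\delta$. Let $c_{s,t}$ be the curve shortening flow of $\partial\Delta_s$ with respect to $g_\delta$. The curve $c_{s,t}$ bounds a disc $\Delta_{s,t}$ that depends continuously on $(s,t)$, with $\Delta_{s,0}=\Delta_s$. Being connected and $r$-invariant, $c_{s,t}$ meets $\partial\Omega$.

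If $c_{s,t}$ misses $\widetilde K$ at some time, then it does so at all later times. Otherwise let $t_0$ be the first time of contact, $z$ a point of contact, and $I\subset\widetilde K$ a geodesic segment with $z$ in its interior. For $t$ slightly less than $t_0$ the curve misses $I$, so $c_{s,t_0}$ is tangent to $I$ at $z$. Near $(z,t_0)$ the curves are therefore graphs over $I$ that lie strictly on one side of $I$ for $t<t_0$. Since $I$ is a stationary solution, this contradicts the strong maximum principle.

Fix a point $o\in K$. Let $S_0$ be the set of those $s$ for which there is a time $t$ with $c_{s,t}\cap\widetilde K=\emptyset$ and $o\notin\Delta_{s,t}$. Define $S_1$ in the same way with $o\in\Delta_{s,t}$. These sets are open, they are disjoint by the previous paragraph, and $0\in S_0$, $1\in S_1$. Hence some $s$ belongs to neither of them. For this $s$, the curve $c_{s,t}$ meets both $K$ and $\partial\Omega$ at all times, so it cannot converge to a point. By Theorem~\ref{t:grayson}, along a sequence $t\to\infty$ it converges in $C^1$ to a closed $g_\delta$-geodesic. This geodesic has length at most $L$, has no transverse self-intersections, and meets $K$ and $\partial\Omega$.

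Follow it from a point of $K$ in both directions until the depth first equals $\delta$. We obtain a segment $\gamma^\delta\colon[-t^\delta_-,t^\delta_+]\to\Omega_\delta$ of a trajectory with $\gamma^\delta(0)\in K$, with ends at depth $\delta$, of length at most $L$, and without transverse self-intersections. The numbers $t^\delta_\pm$ are bounded by Lemma~\ref{l:basic}\,(iii). Along a sequence $\delta\to0$, these segments converge in $C^1$ to a segment of a trajectory that lies in $K$ at time zero and has both ends on $\partial\Omega$. It again has no transverse self-intersections. Its part between the last negative and the first positive time at which it meets $\partial\Omega$ is a simple brake orbit, by Lemma~\ref{l:basic}\,(ii).
\end{proof}

\section{The two sides of a simple brake orbit}\label{s:sides}

Let $x\colon[0,\tau]\to\Omega$ be a simple brake orbit, with ends $p_1=x(0)$ and $p_2=x(\tau)$, and let $X\subset\Sigma$ be the corresponding periodic orbit. A smooth even function of $t$ is a smooth function of $t^2$, also in the presence of parameters~\cite{Wh43}. Hence
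\begin{equation}\label{e:square}
\gamma_q(t)=\Phi(q,t^2),\qquad \partial_2\Phi(q,0)=-\tfrac12\nabla V(q),
\end{equation}
for a smooth map $\Phi$. In particular, $x$ is orthogonal to $\partial\Omega$ and extends to a slightly longer smooth embedded curve in $M$. We choose Fermi coordinates $(s,y)$ for $g$ along this curve, so that $x\subset\{y=0\}$ and $g=G(s,y)\,ds^2+dy^2$. The curve $\{s=s(x(\tau/2))\}$ is called the \emph{midline}, and the two \emph{sides} of $x$ are $\{y>0\}$ and $\{y<0\}$. We describe the first one.

\begin{defn}\label{d:sides}
The side $\{y>0\}$ is \emph{unstable} if it has the following two properties.
\begin{enumerate}[(U1)]
\item Every neighborhood of $x$ contains an arc in $\{y>0\}$ that runs from a point near $p_1$ to a point near $p_2$ and is shorter than $x$.
\item There is a compact neighborhood $\mathcal N$ of $X$ in $\Sigma$ such that every forward orbit contained in $\mathcal N\cap\{y\ge0\}$ lies in $X$.
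\end{enumerate}
It is \emph{stable} if it has the following property.
\begin{enumerate}
\item[(S)] Every neighborhood of $X$ contains the lift of a segment $\eta\subset\Oi\cap\{y>0\}$ of a trajectory that meets the midline exactly three times, namely at its start, at one intermediate time and at its end, at heights $y_0,y_1,y_2$ with $y_1<\min\{y_0,y_2\}$.
\end{enumerate}
\end{defn}

\subsection{The dichotomy}

\begin{prop}\label{p:sides}
If $\Omega$ contains only finitely many simple brake orbits, then each side of $x$ is stable or unstable.
\end{prop}

\begin{proof}
Since $\partial_sV\ne0$ at $p_1$ and $p_2$, the equations $y=\dot y=0$ cut out $X$ transversely in $\Sigma$. The function $\ddot y$ vanishes on $X$. Hence
\begin{equation}\label{e:lin}
\ddot y=A\dot y+By
\end{equation}
near $X$, with smooth functions $A$ and $B$ on $\Sigma$. The $y$-component $\xi$ of any variation of $x$ through trajectories solves the linear equation obtained by evaluating $A$ and $B$ along $X$. Let $\xi_1$ be the solution given by the trajectories $\gamma_q$ with $q$ near $p_1$. It is even, and we normalize it by $\xi_1(0)=1$. Define $\xi_2$ in the same way for $p_2$, with time measured from $p_2$.

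\smallskip\noindent
\emph{Case 1: one of $\xi_1,\xi_2$ vanishes in $(0,\tau/2]$.}
Say $\xi_1(t_1)=0$. Then also $\xi_1(-t_1)=0$. By Sturm's separation theorem, every non-zero solution of the linear equation changes sign in $(-\tau,\tau)$. This property persists under small perturbations of the coefficients. By~\eqref{e:lin}, the function $y$ therefore changes sign along every orbit other than $X$ that stays close to $X$. This proves~(U2).

For small $\varepsilon$, the points at arc length $\varepsilon$ along the trajectories $\gamma_q$ with $q$ near $p_1$ form a smooth curve $S$. It is orthogonal to these trajectories by the first variation formula, and $x(t_1)$ is a focal point of $S$. The second variation of length for paths from $S$ to $x(3\tau/4)$ thus has a negative first eigenvalue. Its first eigenfunction does not change sign, and so it defines a variation into $\{y\ge0\}$ that shortens the corresponding part of $x$. We complete the shorter path by an initial segment of some $\gamma_q$, of length $\varepsilon$, and by $x|_{[3\tau/4,\tau]}$. Pushing the result slightly into $\{y>0\}$ proves~(U1).

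\smallskip\noindent
\emph{Case 2: $\xi_1$ and $\xi_2$ are positive on $[0,\tau/2]$.}
By~\eqref{e:square}, the trajectories $\gamma_q$ with $q$ near $p_i$ then foliate a neighborhood in $\Omega$ of the half of $x$ that contains $p_i$. We call them the $i$-leaves. Let $d_i(y)$ be the length of the $i$-leaf from $\partial\Omega$ to the point of height $y$ on the midline. By the first variation formula, this leaf arrives there with $\dot y=d_i'(y)$. Set
\[
\varphi=d_1+d_2 .
\]
Then $\varphi(0)=|x|$ and $\varphi'(0)=0$. If $\varphi'(y)=0$, the two leaves arrive with opposite velocities and form a simple brake orbit. Our assumption therefore implies that $\varphi'$ has a constant non-zero sign on some interval $(0,\varepsilon)$.

Consider an orbit near $X$ that crosses the midline at height $y$ in the direction of $p_i$. It turns around near $p_i$ and returns to the midline at some height $y^*$. Let $\dot y$ and $\dot y^*$ be the values of $\dot y$ at the two crossings, and put
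\[
P=\dot y+d_i'(y),\qquad P^*=\dot y^*-d_i'(y^*).
\]
If $P=0$, the orbit runs down an $i$-leaf and comes back, so $(y^*,P^*)=(y,0)$. Hence
\[
y^*=y+\alpha(y,P)\,P,\qquad P^*=\beta(y,P)\,P,
\]
with smooth functions $\alpha,\beta$ that also depend on $i$. This map preserves $dy\wedge d\dot y=dy\wedge dP$, and so $\beta(y,0)=1$. Moreover, $\alpha(0,0)>0$. To see this, let $\xi$ be a solution of the linear equation on $[-\tau/2,\tau/2]$. The derivative of $\xi/\xi_i$ is a Wronskian divided by $\xi_i^2$, so its sign is constant. At time $-\tau/2$ this is the sign of the linearization $\dot\xi-\xi\dot\xi_i/\xi_i$ of $P$. As $\xi_i$ is even, it is also the sign of $\xi(\tau/2)-\xi(-\tau/2)$.

After its return, the orbit is heading for the other end of $x$, and the corresponding value of $P$ is $P^*+\varphi'(y^*)$. The successive crossings of an orbit that stays close to $X$ thus satisfy
\begin{equation}\label{e:rec}
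y_{j+1}=y_j+\alpha_jP_j,\qquad P_{j+1}=\beta_jP_j+\varphi'(y_{j+1}),
\end{equation}
where $\alpha_j\ge\kappa$ and $|\beta_j-1|\le C|P_j|\le\frac12$ for some constants $\kappa,C>0$.

\emph{Suppose that $\varphi'<0$ on $(0,\varepsilon)$.} The two leaves through a point of small height $y>0$ form an arc of length $\varphi(y)<|x|$, which proves (U1). For (U2), consider a forward orbit outside $X$ that stays close to $X$ and in $\{y\ge0\}$. By Lemma~\ref{l:basic}\,(i), $y_j\in(0,\varepsilon)$ for all $j$. If all $P_j$ are positive, then $y_j$ increases to a limit $y_\infty\in(0,\varepsilon)$ and $P_j\to0$. Then~\eqref{e:rec} gives $\varphi'(y_\infty)=0$, a contradiction. If some $P_j$ is non-positive, then all later ones are negative. The heights then decrease, so $\sum|P_j|<\infty$. But from that index on,
\[
|P_{j+1}|\ge(1-C|P_j|)\,|P_j| ,
\]
and the product of the factors $1-C|P_j|$ converges to a positive number. So $|P_j|$ is bounded away from zero, which is again a contradiction. The side is unstable.

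\emph{Suppose that $\varphi'>0$ on $(0,\varepsilon)$.} For small $y_1>0$, take the orbit that crosses the midline at height $y_1$ with $P_1=\frac12\varphi'(y_1)$, and let $\eta$ be its segment from the previous crossing to the next one. By~\eqref{e:rec}, $P_0<0<P_1$, and so $y_0>y_1$ and $y_2>y_1$. The lift of $\eta$ approaches $X$ as $y_1\to0$. Between consecutive crossings, $\eta$ is not a leaf of the relevant foliation. It therefore misses $\partial\Omega$ and is transverse to all leaves, by Lemma~\ref{l:basic}\,(i). So it moves monotonically from one leaf in $\{y>0\}$ to another one, and it stays in $\{y>0\}$. The side is stable.
\end{proof}

\subsection{Stable sides}

\begin{prop}\label{p:stable}
Let $x_1,\dots,x_k$ be pairwise disjoint simple brake orbits, and let $D$ be a component of their complement in $\Omega$. Suppose that the corresponding piece of $\Omega$, cut along these orbits, is a disc, and that all sides facing $D$ are stable. Then there is a simple brake orbit different from $x_1,\dots,x_k$.
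\end{prop}

\begin{proof}
Choose $\rho$ as in Lemma~\ref{l:basic}\,(iv), and so small that each $x_i$ meets $\Omega_\rho$ in a single segment, which is transverse to $\partial\Omega_\rho$ and contains the point of $x_i$ on the midline in its interior. For each side facing $D$ take a segment $\eta$ as in (S), very close to the corresponding orbit $x_i$. Between its two turns, $\eta$ crosses $\Omega_\rho$ along a path that is $C^1$-close to $x_i\cap\Omega_\rho$ and meets the midline at height $y_1$. We call this path the middle strand of $\eta$.

Let $E$ be obtained from $D\cap\Omega_\rho$ by deleting the points that lie strictly between some $x_i$ and an adjacent middle strand. Let $K$ be the union of $E$ and all the segments $\eta$. It is a compact subset of $D\cap\Oi$, and we check that it is a barrier. The ends of $\eta$ lie on the midline at heights greater than $y_1$, so they are interior points of $E$. Interior points of $E$ and interior points of the segments $\eta$ satisfy the barrier condition trivially. Every remaining point of $K$ lies on $\partial\Omega_\rho$ and has a neighborhood in which $E$ coincides with $\Omega_\rho$. There the condition holds by Lemma~\ref{l:basic}\,(iv).

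Take an interval in $D\cap\partial\Omega$ and join its ends by an arc that runs close to the rest of the boundary of the cut piece. This gives a half-disc that contains $K$ in its interior. By Proposition~\ref{p:sweep}, some simple brake orbit meets $K$, and none of the $x_i$ does.
\end{proof}

\subsection{Unstable sides}

\begin{prop}\label{p:unstable}
Let $x$ be a simple brake orbit of least length. Suppose that $x$ separates $\Omega$, and that its side facing the component $D$ of $\Omega\setminus x$ is unstable.
\begin{enumerate}[\rm (i)]
\item Every trajectory that starts in $D$ reaches $x$ in finite time.
\item For $q\in D\cap\partial\Omega$, the trajectory $\gamma_q$ is injective from time zero until it first reaches $x$.
\end{enumerate}
\end{prop}

\begin{proof}
We first note that there is no compact set $K\subset D$ that meets $\Oi$ and for which $K\cup x$ is a fence. Otherwise, join a point of $K\cap\Oi$ to $x(\tau/2)$ by a path $\sigma$ that runs in $D\cap\Oi$ and ends along the midline. By (U1) there is an arc $a$ with $|a|<|x|$ that misses $K\cup x$ and has odd intersection number with $\sigma$. Proposition~\ref{p:min} then gives a simple brake orbit shorter than $x$.

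(i) Suppose that a trajectory $\g\gamma$ stays in $D$ for all $t\ge0$, and let $Z\subset\Sigma$ be the $\omega$-limit set of its lift. We claim that $Z\cap X=\emptyset$. If not, the lift comes arbitrarily close to $X$ at arbitrarily late times, while by (U2) it also leaves $\mathcal N$ at arbitrarily late times. It therefore makes arbitrarily long visits to $\mathcal N$ that begin on $\partial\mathcal N$. A limit of their initial points has its whole forward orbit in $\mathcal N\cap\{y\ge0\}$, contrary to (U2). This proves the claim.

The projection $K$ of $Z$ is a compact union of complete trajectories in $\overline D$, none of which is $x$. None of them can cross $x$, so $K\subset D$ by Lemma~\ref{l:basic}\,(i). By (F1), $K\cup x$ is a fence, which we have just excluded.

(ii) If $\gamma_q$ returned to $\partial\Omega$ before reaching $x$, it would stay in $D$ forever, contrary to (i). So if $\gamma_q(t_2)=\gamma_q(t_1)$ for times $t_1<t_2$ before $x$ is reached, then (F2) applies to $K=\gamma_q([0,t_2])$. This is excluded as well.
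\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We may assume that there are only finitely many simple brake orbits, so that Proposition~\ref{p:sides} applies.

\subsection{The disc}

Let $b=0$, so that $\Omega$ is a disc. Proposition~\ref{p:sweep}, applied to the barrier $\Omega_\rho$, shows that there is a simple brake orbit. Let $x$ be one of least length. It divides $\Omega$ into two discs $D_+$ and $D_-$. If one side of $x$ is stable, then Proposition~\ref{p:stable} gives a second simple brake orbit. Assume therefore that both sides are unstable.

Let $\mathcal B_\pm$ be the set of $(q,v)\in\Sigma$ such that $q\in x\cap\Oi$ and $v$ points transversely into $D_\pm$. In the coordinates $s$ and $p=\dot s$, it is the open disc $\{p^2<2h(s,0)\}$. The symplectic form restricts to $ds\wedge dp$, up to sign, and the total area is $2|x|$.

By Proposition~\ref{p:unstable}\,(i), the trajectory that starts at $(q,v)\in\mathcal B_\pm$ returns to $x$. Let $(q',v')$ be its first return. By Lemma~\ref{l:basic}\,(i), this is a transverse crossing at a point of $\Oi$. Hence
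\[
\iota_\pm(q,v)=(q',-v')
\]
defines a smooth map of $\mathcal B_\pm$ to itself, which is an involution by the reversibility of~\eqref{e:newton}. The Poincar\'e map preserves $ds\wedge dp$, and the reversal $R(q,v)=(q,-v)$ changes its sign. So $\iota_+$ and $R\,\iota_-R$ are involutions of $\mathcal B_+$ that change the sign of the area form. By Lemma~\ref{l:inv}, they have a common fixed point $(q,v)$.

Let $\gamma$ be the trajectory with this initial condition, and let $T$ be its first return time to $x$. Since $\gamma(T)=q$ and $\dot\gamma(T)=-v$, we have $\gamma(T-t)=\gamma(t)$. Thus $\gamma(T/2)\in D_+\cap\partial\Omega$, and $\gamma|_{[0,T/2]}$ is injective by Proposition~\ref{p:unstable}\,(ii). In the same way, in negative time $\gamma$ runs injectively from $q$ through $D_-$ to $\partial\Omega$. The two paths have only the point $q$ in common. Together they form a simple brake orbit, and it differs from $x$ because it crosses $x$ transversely.

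\subsection{The other wells}

Let $b\ge1$. The space $H=H_1(\Omega,\partial\Omega;\Z_2)$ has dimension $b$, is spanned by arcs, and is dual to $H_1(\Omega;\Z_2)$ under the intersection pairing. By Proposition~\ref{p:min} with $K=\emptyset$, every non-zero class in $H_1(\Omega;\Z_2)$ pairs non-trivially with some simple brake orbit. So the simple brake orbits span $H$.

Among the bases of $H$ that consist of simple brake orbits, choose $x_1,\dots,x_b$ with least total length. Let $\sigma_1,\dots,\sigma_b$ be closed curves in $\Oi$ that represent the dual basis. We claim:
\begin{equation}\label{e:short}
\text{if a path $c$ with ends on $\partial\Omega$ has odd intersection number with $\sigma_i$, then $|c|\ge|x_i|$.}
\end{equation}
If $c$ is a simple brake orbit, this holds because $c$ can replace $x_i$ in the basis. For arcs it then follows from Proposition~\ref{p:min}. In general, perturb $c$ so that it has only finitely many transverse double points and meets $\partial\Omega$ only at its ends. A double point is removed by reversing the loop between the two passages through it and rounding the corners. This preserves the class in $H$ and changes the length arbitrarily little. After finitely many steps we reach an arc, and~\eqref{e:short} follows.

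The orbits $x_i$ are pairwise disjoint. Suppose that $x_i$ and $x_j$ meet at $z$, necessarily transversely. Of the four paths into which $z$ divides them, let $e$ be a shortest one, say $e\subset x_j$. Joining $e$ to the two parts of $x_i$ gives two paths of length at most $|x_i|$ whose classes add up to that of $x_i$. One of them has odd intersection number with $\sigma_i$. Rounding its corner at $z$ makes it shorter than $x_i$, contrary to~\eqref{e:short}.

Now cut $\Omega$ along $x_1,\dots,x_b$. The result is connected, since these classes are linearly independent, and its Euler characteristic is $(1-b)+b=1$. So it is a disc. By~\eqref{e:short}, no side of any $x_i$ has property (U1), and hence all sides are stable. Proposition~\ref{p:stable} gives a further simple brake orbit. Altogether we have $b+1$ of them, and Theorem~\ref{t:main} is proved. \qed

\section{Further directions and open problems}\label{s:open}

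Proposition~\ref{p:sweep} also says where simple brake orbits lie. A compact union of complete trajectories in $\Oi$ is a barrier. In a disc-shaped well, every such set therefore meets a simple brake orbit. In particular, every periodic orbit that does not touch $\partial\Omega$ is crossed by one.

We have shown that the bound of Theorem~\ref{t:main} is attained only for $b=0$, and we do not know the answer to the following question.

\begin{open}
For which compact surfaces with $b\ge1$ is there a well with exactly $b+1$ simple brake orbits?
\end{open}

Each step of our proof uses that $\Omega$ is a surface. In higher dimensions the question below asks for more than Seifert's conjecture, and our method gives no information on it.

\begin{open}
Does every potential well homeomorphic to an $n$-ball, $n\ge3$, contain $n$ simple brake orbits?
\end{open}

\end{document}
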